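# A short proof of Xu's multi-degeneration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that any $r$ divisorial lc places of an ideal on a klt singularity $X$ induce a locally stable degeneration over $\mathbb A^r$. We give a direct proof. The total space is one affine chart of one blow-up of $X\times\mathbb A^r$. Its new divisors are principal, which gives a single inequality for log discrepancies. Skoda's theorem and a residue computation turn this inequality into local stability. We also give an elementary proof of Xu's finite generation criterion, and show by an example how its hypothesis on the model must be read.

## 1. Statements and context

We work over an algebraically closed field $k$ of characteristic $0$. Let $(X=\operatorname{Spec}R,\Delta)$ be klt and let $x$ be a closed point with ideal $\mathfrak m$. Let $\mathfrak a$ be $\mathfrak m$-primary and put $c=\operatorname{lct}(X,\Delta;\mathfrak a)$. An *lc place* is a nontrivial valuation $v$ on $X$ with $A_{X,\Delta}(v)=c\,v(\mathfrak a)$, where $A$ is the log discrepancy. It is centered at $x$.

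Let $E_1,\dots,E_r$ be prime divisors over $X$ that are lc places. Put
$$v_i=\operatorname{ord}_{E_i},\qquad b_i=v_i(\mathfrak a),\qquad a_i=A_{X,\Delta}(E_i)=cb_i.$$
For $m\in\mathbb Z^r$ let $I_m=\{f\in R: v_i(f)\ge m_i\text{ for all }i\}$, and define
$$\mathcal R=\bigoplus_{m}I_m\,t^{-m}\subset R[t_1^{\pm1},\dots,t_r^{\pm1}],\qquad \tilde{\mathfrak a}=\bigoplus_m(\mathfrak a\cap I_m)\,t^{-m}.$$
Let $\pi:\mathcal X=\operatorname{Spec}\mathcal R\to\mathbb A^r$ be given by $t_1,\dots,t_r$. It is equivariant for $T=\mathbb G_m^r$, and $\pi^{-1}(T)=X\times T$. Let $\Delta_{\mathcal X}$ be the closure of $\Delta\times T$.

**Theorem A** ([Xu, Theorems 1.3 and 3.5, Proposition 3.6(a)]).

1. *The algebra $\mathcal R$ is finitely generated and $(\mathcal X,\Delta_{\mathcal X})\to\mathbb A^r$ is locally stable. That is, $\pi$ is flat, $K_{\mathcal X}+\Delta_{\mathcal X}$ is $\mathbb Q$-Cartier, $\Delta_{\mathcal X}$ contains no generic point and no codimension one singular point of a fiber, and every fiber $(X_s,\Delta_s)$ is slc.*
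2. *Over the $i$-th axis $\{t_j=1\text{ for }j\ne i\}$, the family is the degeneration of $X$ to $\operatorname{Spec}\operatorname{gr}_{E_i}R$ given by the extended Rees algebra.*
3. *The reduced cosupport of $\tilde{\mathfrak a}$ is a section of $\pi$, and $\operatorname{lct}(X_s,\Delta_s;\tilde{\mathfrak a}_s)=c$ for every $s$.*

We say that a projective birational morphism $Y\to X$, with $Y$ normal, *extracts* $E_1,\dots,E_r$ if it is an isomorphism away from $x$, its fiber over $x$ is $\bigcup E_i$, and $-\sum n_iE_i$ is ample for some integers $n_i>0$.

**Theorem B** ([Xu, Theorem 1.4]). *Let $v$ be an lc place of rational rank $r$. Then $\operatorname{gr}_vR$ is finitely generated if and only if there are divisorial lc places $E_1,\dots,E_r$ such that:*

1. *on a model $Y$ extracting them, $(Y,\sum E_i)$ is toroidal at a generic point $\eta$ of $\bigcap E_i$, and $v$ is monomial at $\eta$;*
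2. *the fiber $X_0$ of Theorem A is irreducible.*

Ampleness is part of extraction in [Xu, Lemma 2.12], but it is not spelled out in [Xu, Theorem 1.4]. It is automatic if $X$ is $\mathbb Q$-factorial [KM, Lemma 2.62]. Section 4 shows that Theorem B is false without it.

### Previous proofs

Xu builds the family by induction on $r$. Each step extracts a divisor in a family with slc fibers. The extraction is shown to be locally stable using inversion of adjunction and [dFKX, Proposition 34]. A vanishing theorem gives base change for its ideals, and an analysis of orbifold cones shows that the threshold stays constant. A second induction identifies the result with $\operatorname{Spec}\mathcal R$. Xu and Zhuang [XZ, §4] develop this method further and obtain klt fibers for Kollár models.

Chen [Che] studies the Rees algebra directly, under a log Fano hypothesis on $Y$ and for general multi-section rings. He proves flatness through Koszul complexes, running an MMP in each degree in order to apply vanishing.

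Blum and Liu [BL] construct multi-degenerations of projective boundary polarized Calabi–Yau pairs, also over a DVR. They use the MMP and Kollár's criterion for families of slc pairs [Kol23, Theorem 4.54], and they identify the sections with Rees modules. That criterion also transfers local stability between crepant birational families [Liu, §2.3].

### What is new

The contribution is the proof, together with the example in Section 4. The idea of comparing discrepancies with the trivial family is known: see [BHJ, §4] and [BLX, Appendix] for $r=1$, and [BL, Liu] over larger bases. Two observations remove most of the remaining work.

* On $\operatorname{Spec}\mathcal R$ the new divisors are the principal divisors $\operatorname{div}(t_i)$. The $\mathbb Q$-Cartier property and the discrepancy inequality are therefore immediate. No auxiliary family has to be built and then identified with $\mathcal X$.
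* Skoda's theorem converts that inequality into equidimensionality and generic reducedness of the fibers, for all $r$ parameters at once. Duality then shows that the fibers are nodal in codimension one.

The proof uses no induction on $r$, inversion of adjunction, base change theorem, or classification of lc surface singularities. It uses neither [dFKX] nor Kollár's criterion, whose needed case is proved in Steps 3 and 4. No result of [Xu] is used. We do not claim the additional generality of [Che] or [BL].

Apart from log resolutions and standard commutative algebra and duality, Theorem A needs three general theorems.

**(F)** [BCHM, Theorem 1.2]. If $(W,\Gamma)$ is klt with $\Gamma$ a $\mathbb Q$-divisor and $\mu:W\to V$ is projective and birational, then $\bigoplus_q\mu_*\mathcal O_W(\lfloor q(K_W+\Gamma)\rfloor)$ is finitely generated.

**(CM)** [KM, Theorem 5.22]. The underlying variety of a klt pair is Cohen–Macaulay.

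**(S)** Skoda's theorem [Laz, §9.6]. Let $(U,B)$ be klt, $\xi\in U$ a point of codimension $d\ge1$, and $J\subset\mathcal O_{U,\xi}$ a nonzero ideal. Then $\mathcal J(U,B;J^r)\subset J^{r-d+1}$ for every integer $r\ge d$.

Here the multiplier ideal consists of the $f\in\mathcal O_{U,\xi}$ with $w(f)>r\,w(J)-A_{U,B}(w)$ for all divisorial $w$ centered on $\operatorname{Spec}\mathcal O_{U,\xi}$. The local form (S) is the usual theorem applied to a $d$-generated reduction of $J$.

We use (F) only to show that $\mathcal R$ is finitely generated. The earlier proofs also rely on the MMP for this, already when $r=1$.

## 2. Proof of Theorem A

Put $V=X\times\mathbb A^r$, $\Delta_V=\Delta\times\mathbb A^r$ and $\tau=t_1\cdots t_r$. Taking the product of a log resolution of $(X,\Delta,\mathfrak a)$ with $\mathbb A^r$ shows that
$$A_{V,\Delta_V}(w)\ \ge\ c\,w(\mathfrak a)+\sum_i w(t_i-s_i)\tag{1}$$
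for every divisorial valuation $w$ on $V$ and every $s\in k^r$.

Blowing up $E_i\times\{t_i=0\}$ gives the divisorial valuation
$$w_i\Big(\sum_m f_mt^m\Big)=\min_m\big(v_i(f_m)+m_i\big),\qquad A_{V,\Delta_V}(w_i)=a_i+1.$$
By definition,
$$\mathcal R=\{h\in R[t^{\pm1}]: w_i(h)\ge0\text{ for all }i\}.\tag{2}$$
In particular $\mathcal R$ is integrally closed.

### Step 1. $\mathcal X$ is a chart of a blow-up of $V$

Let $D=\frac cp\sum_{j=1}^p\operatorname{div}(f_j)$, where $p>c$ and the $f_j$ are general linear combinations of generators of $\mathfrak a$. By Bertini's theorem, $(X,\Delta+D)$ is lc and $v_i(D)=a_i$. Put
$$B=\Delta_V+(1-\varepsilon)(D\times\mathbb A^r+\operatorname{div}\tau).$$
For small rational $\varepsilon>0$, the pair $(V,B)$ is klt and $A_{V,B}(w_i)=\varepsilon(a_i+1)\le\frac12$.

Take a log resolution $\mu:W\to V$ on which $w_i=\operatorname{ord}_{F_i}$, and put $F=\sum F_i$. Write
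$$K_W+\Gamma=\mu^*(K_V+B)+P,$$
where $\Gamma,P\ge0$ have no common component. Then $P$ is exceptional and $\Gamma\ge\frac12F$. So $(W,\Gamma-\frac12F)$ is klt, and its log canonical divisor is $\mathbb Q$-linearly equivalent to $P-\frac12F$ over $V$. For sufficiently divisible $q$,
$$H^0(W,2qP-qF)=J_q:=\{h\in R[t]:w_i(h)\ge q\text{ for all }i\}.$$
By (F), there is $\ell>0$ with $J_{q\ell}=J_\ell^{\,q}$ for all $q\ge1$. Since $w_i(\tau)=1$, equation (2) gives
$$\mathcal R=\bigcup_q\tau^{-q\ell}J_{q\ell}=R[t]\big[J_\ell/\tau^\ell\big].$$
Thus $\mathcal R$ is finitely generated, and $\mathcal X$ is a normal variety.

### Step 2. The discrepancy inequality

The morphism $\rho:\mathcal X\to V$ is an isomorphism where $\tau\ne0$. Since $w_j(t_i)=\delta_{ij}$, equation (2) gives $t_i\mathcal R=\{h\in\mathcal R:w_i(h)>0\}$. So $\operatorname{div}(t_i)$ is a prime divisor on $\mathcal X$ with valuation $w_i$, and its discrepancy over $(V,\Delta_V)$ is $a_i$. Hence
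$$K_{\mathcal X}+\Delta_{\mathcal X}=\rho^*(K_V+\Delta_V)+\sum_i a_i\operatorname{div}(t_i).\tag{3}$$
The right side is $\mathbb Q$-Cartier. For a divisorial valuation $w$ on $\mathcal X$ we obtain
$$A_{\mathcal X,\Delta_{\mathcal X}}(w)=A_{V,\Delta_V}(w)-c\,w(t^b).$$
Now use (1) and the inclusion $\mathfrak a\,t^{-b}\subset\tilde{\mathfrak a}$. For every $s\in k^r$,
$$\boxed{A_{\mathcal X,\Delta_{\mathcal X}}(w)\ \ge\ c\,w(\tilde{\mathfrak a})+\sum_iw(t_i-s_i).}\tag{4}$$

If $w(\tau)>0$, then (4) with $s=0$ shows that the log discrepancy is positive. If $w(\tau)=0$, it equals $A_{V,\Delta_V}(w)>0$. So $(\mathcal X,\Delta_{\mathcal X})$ is klt, and $\mathcal X$ is Cohen–Macaulay by (CM).

### Step 3. The family is flat with reduced fibers

The construction commutes with extension of $k$, so it suffices to treat fibers over points $s\in k^r$. Put $y_i=t_i-s_i$, $J=(y_1,\dots,y_r)$ and $Z=X_s$.

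Let $\xi$ be a generic point of $Z$. Its codimension $d$ in $\mathcal X$ satisfies $1\le d\le r$. A divisorial valuation centered at $\xi$ has $A(w)\ge r\,w(J)$ by (4). One centered at a proper generization of $\xi$ has $w(J)=0<A(w)$. Therefore, in $\mathcal O_{\mathcal X,\xi}$,
$$\mathfrak m_\xi\ \subset\ \mathcal J(\mathcal X,\Delta_{\mathcal X};J^r)\ \subset\ J^{\,r-d+1},$$
where the second inclusion is (S). By Nakayama's lemma, $d=r$ and $J_\xi=\mathfrak m_\xi$.

So the fibers have pure codimension $r$ and are generically reduced. Since $\mathcal X$ is Cohen–Macaulay and $\mathbb A^r$ is smooth, $\pi$ is flat. Its fibers are Cohen–Macaulay, hence reduced.

Moreover $y_1,\dots,y_r$ are regular parameters at $\xi$. For the blow-up of $\xi$, inequality (4) reads
$$r-\operatorname{mult}_\xi\Delta_{\mathcal X}\ \ge\ c\operatorname{ord}_\xi\tilde{\mathfrak a}+r.$$
Thus neither $\Delta_{\mathcal X}$ nor the cosupport of $\tilde{\mathfrak a}$ contains $\xi$.

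### Step 4. The fibers are slc

For an $N$-canonical form $\theta$ on $\mathcal X$ that is regular at the generic points of $Z$, write $\theta|_Z$ for the residue of $\theta/(y_1\cdots y_r)^N$. Work locally, and let $\Theta$ generate $\mathcal O(N(K_{\mathcal X}+\Delta_{\mathcal X}))$. We claim that
$$1+\tfrac1N\operatorname{ord}_Q(\Theta|_Z)\ \ge\ c\operatorname{ord}_Q(\tilde{\mathfrak a}_s)\ \ge\ 0\tag{5}$$
for every divisor $Q$ over a component of $Z$.

By Step 3, there is a log resolution of $\Delta_{\mathcal X}+\sum\operatorname{div}(y_i)$ and $\tilde{\mathfrak a}$ that is an isomorphism at the generic points of $Z$. Let $\mathcal O(-M)$ be the pullback of $\tilde{\mathfrak a}$. By (4), the snc divisor
$$cM-\tfrac1N\operatorname{div}\big(\Theta/(y_1\cdots y_r)^N\big)$$
has coefficients at most $1$. The strict transform $Z'$ of a component of $Z$ is a stratum cut out by $r$ components of coefficient $1$. The other components restrict to the snc divisor $cM|_{Z'}-\frac1N\operatorname{div}(\Theta|_Z)$ on $Z'$. Its coefficients are at most $1$, so it is sub-lc. This proves (5).

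Next let $\zeta$ be a singular point of $Z$ of codimension one. Put $O=\mathcal O_{Z,\zeta}$, with normalization $\bar O$ and conductor $\mathfrak c$. The inclusion $\omega_{\bar O}\subset\omega_O$ is strict, because $\operatorname{End}(\omega_O)=O\ne\bar O$. The residue map $\omega_{\mathcal X}\to\omega_Z$ is surjective, because $\mathcal X$ is Cohen–Macaulay. So there is $\theta\in\omega_{\mathcal X,\zeta}$ such that $\theta|_Z$ has a pole at a closed point $Q$ of $\operatorname{Spec}\bar O$.

Write $\theta^N=h\Theta$. Then $\operatorname{div}h=N(\operatorname{div}\theta+\Delta_{\mathcal X})\ge0$ near $\zeta$. By (5),
$$-N\ \ge\ \operatorname{ord}_Q(\theta^N|_Z)\ \ge\ \operatorname{ord}_Q(h)-N.$$
Hence $h$ is a unit at $\zeta$. It follows that $\zeta\notin\operatorname{Supp}\Delta_{\mathcal X}$ and that $\theta$ generates $\omega_{\mathcal X,\zeta}$.

Thus $\omega_O=O\cdot\theta|_Z$ and $\omega_{\bar O}=\mathfrak c\cdot\theta|_Z$. By (5) the poles of $\theta|_Z$ are simple, so $\bar O/\mathfrak c$ is reduced. In particular $O/\mathfrak c=k(\zeta)$. Duality gives
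$$\operatorname{length}(\bar O/O)=\operatorname{length}(\omega_O/\omega_{\bar O})=1.$$
So $\bar O/\mathfrak c$ is an étale quadratic algebra over $O/\mathfrak c=k(\zeta)$, which means that $\zeta$ is a node.

We have shown that $Z$ is demi-normal. Also $\pi$ is smooth at every codimension one point of $Z$ lying on $\Delta_{\mathcal X}$, so $\Delta_s$ is defined. The form $\Theta|_Z$ generates $\omega_Z^{[N]}(N\Delta_s)$ in codimension one, hence everywhere, since $Z$ is $S_2$. The left side of (5) is therefore the log discrepancy of $Q$ for the normalization of $(Z,\Delta_s)$ with its conductor.

So $(Z,\Delta_s)$ is slc and $\operatorname{lct}(Z,\Delta_s;\tilde{\mathfrak a}_s)\ge c$. This proves part 1.

### Step 5. The axes and the threshold

Setting $t_j=1$ replaces the modules $I_m$ by their union over $m_j$. This deletes the condition on $v_j$, which proves part 2.

The radical of $\tilde{\mathfrak a}$ is $\bigoplus(\mathfrak m\cap I_m)t^{-m}$. We have $I_m=R$ if all $m_i\le0$, and $I_m\subset\mathfrak m$ otherwise. So the quotient by this radical is $k[t_1,\dots,t_r]$, which gives the section.

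It remains to show that the threshold is at most $c$. This is clear for $s\in T$, so assume $s_1=0$. Then $\mathcal O(Z)$ is graded by $m_1\ge0$, and $\tilde{\mathfrak a}_s$ lies in degrees at least $b_1$. Since $\mathfrak m\subset t_1\mathcal R$, the fiber $Z$ maps to $x$. If $\Omega$ generates $\mathcal O(N(K_X+\Delta))$ at $x$, then by (3) we may take
$$\Theta=t^{-Na}\,\Omega\wedge(dt_1\wedge\dots\wedge dt_r)^N.$$
Its residue is homogeneous of degree $Na_1$.

The grading is nontrivial on each component of $Z$, since $\tilde{\mathfrak a}_s$ is nonzero there. The function field of a component is thus $K_0(u)$, with $K_0$ of degree $0$ and $u$ of some degree $e>0$. The $u$-adic valuation has a center on $Z$. By homogeneity its log discrepancy is $a_1/e$, and its value on $\tilde{\mathfrak a}_s$ is at least $b_1/e$. So the threshold is at most $a_1/b_1=c$. ∎

## 3. Proof of Theorem B

Write $E_m=\sum m_iE_i$ and $I_{>m}=\sum_iI_{m+e_i}$, where the $e_i$ are the standard basis vectors. Then
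$$G:=\mathcal O(X_0)=\bigoplus_{m\in\mathbb N^r}I_m/I_{>m}.$$

Suppose that $v$ is monomial at a toroidal generic point $\eta$ of $\bigcap E_i$ on some model. The $E_i$ are $\mathbb Q$-Cartier at $\eta$. Since $v$ has rational rank $r$, the weights $\alpha_i=v(E_i)$ are positive and linearly independent over $\mathbb Q$.

For $0\ne f\in I_m$ we have $v(f)\ge\langle\alpha,m\rangle$. Equality holds exactly when $\operatorname{div}f=E_m$ near $\eta$, and we then call $f$ *pure of degree $m$*. We obtain a ring homomorphism
$$\varphi:G\to\operatorname{gr}_vR$$
that sends distinct degrees $m$ to distinct degrees $\langle\alpha,m\rangle$.

### Sufficiency

By Theorem A, $X_0$ is reduced, so $G$ is a finitely generated domain. We show that $\varphi$ is bijective.

Let $f\in I_m$ satisfy $\varphi(\bar f)=0$. If $qE_m$ is Cartier at $\eta$, then $f^q$ vanishes at $\eta$ as a section of $\mathcal O(-qE_m)$. The ideal $\sum_i\mathcal O(-E_i)_\eta$ is $\mathfrak m_\eta$-primary. So, after replacing $q$ by a multiple,
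$$f^q=\sum_if_i,\qquad f_i\in\mathcal O(-qE_m-E_i)_\eta.$$
Since $-\sum n_iE_i$ is ample, we can clear denominators with a section of one of its multiples that does not vanish at $\eta$. This section is a pure element $g\in R$, say of degree $m'$, with $gf_i\in R$ for all $i$. Then $gf_i\in I_{qm+m'+e_i}$, so $\bar g\bar f^q=0$ in $G$. As $\varphi(\bar g)\neq0$ and $G$ is a domain, $\bar f=0$. Thus $\varphi$ is injective.

Now let $0\ne f\in R$. Only finitely many $m\in\mathbb N^r$ satisfy $\langle\alpha,m\rangle\le v(f)$. So there is a largest $\lambda=\langle\alpha,m\rangle$ with $f\in\sum_{\langle\alpha,m'\rangle\ge\lambda}I_{m'}$. Write $f=g+h$, with $g\in I_m$ and $h$ in the sum of the remaining terms. By maximality $g\notin I_{>m}$. Injectivity gives $v(g)=\lambda<v(h)$, so the initial form of $f$ is $\varphi(\bar g)$. Thus $\varphi$ is surjective.

### Necessity

*Choice of the divisors.* The lc place $v$ is monomial at a codimension $r$ stratum $\eta_0$ of a log resolution, with parameters $z_1,\dots,z_r$ and rationally independent weights $\beta\in\mathbb R_{>0}^r$ ([BLX, Lemma 2.3], [JM, Lemma 3.6]). Let $u_\gamma$ be the monomial valuation with weights $\gamma$. The function $A_{X,\Delta}(u_\gamma)-c\,u_\gamma(\mathfrak a)$ is linear, nonnegative on $\mathbb R^r_{\ge0}$, and zero at $\beta$. So every $u_\gamma$ with $\gamma\ne0$ is an lc place.

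Write $\mathcal O_{\eta_0}$ as a localization of $R[g_1,\dots,g_p]$, where the $g_j$ are nonzero and include the $z_i$. Choose a finite set $S\subset R\setminus\{0\}$ whose initial forms generate $\operatorname{gr}_vR$, and which contains a numerator and a denominator of each $g_j$.

For $f\in S$, the function $\gamma\mapsto u_\gamma(f)$ is a minimum of finitely many integral linear forms. It is linear near $\beta$, because $\beta$ lies on no rational hyperplane. Choose a unimodular cone containing $\beta$ in its interior, with generators in $\mathbb Z^r_{>0}$, on which all these functions are linear.

Its generators give lc places $E_1,\dots,E_r$. They meet transversally at a point $\eta$ of a toroidal blow-up, and $v$ is monomial at $\eta$. Linearity says that each element of $S$ is pure. Positivity of the generators gives $\varepsilon>0$ with $v_i\ge\varepsilon v$ on $R$ for all $i$.

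*Irreducibility.* Let $0\ne f\in I_m$ satisfy $v(f)>\langle\alpha,m\rangle$. Expanding at $\eta$ gives $v(f)=\langle\alpha,m'\rangle$ with $m'\ge m$ and $m'\ne m$. There is a linear combination $h$ of products of elements of $S$, each product of value $v(f)$, such that $v(f-h)>v(f)$. These products are pure of degree $m'$, so $h\in I_{>m}$.

Replace $f$ by $f-h$ and repeat. After finitely many steps $\varepsilon v(f)>\max_i m_i$, and then $f\in I_{>m}$. So the original $f$ lies in $I_{>m}$. Hence $\varphi$ is injective and $G$ is a domain.

*The model.* The ring $\mathcal O_\eta$ is a localization of $R[h_1,\dots,h_{p'}]$, where the $h_j$ are the $g_j$ and some Laurent monomials in the $z_i$. They have a common denominator $g\in\mathfrak m$ that is a product of elements of $S$. Thus $g$ is pure, of some degree $n\in\mathbb Z_{>0}^r$, and $gh_j\in I_n$.

The ring $\bigoplus_{q\ge0}I_{qn}$ is normal, and it is finitely generated because $\mathcal R$ is. Let $Y$ be its Proj. The coordinate ring of the chart defined by $g$ satisfies
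$$R[h_1,\dots,h_{p'}]\ \subset\ \bigcup_q g^{-q}I_{qn}\ \subset\ \mathcal O_\eta.$$
So $\mathcal O_\eta$ is a local ring of $Y$. In particular the $E_i$ appear on $Y$ and are snc at $\eta$.

Finally, $Y$ is the blow-up of an $\mathfrak m$-primary ideal $I_{\ell n}$ whose powers are the $I_{q\ell n}$. These powers are cut out by $v_1,\dots,v_r$, so the Rees valuations of this ideal are among the $v_i$ [HS, §§10.1–10.2]. Hence $Y$ extracts exactly $E_1,\dots,E_r$. ∎

## 4. Ampleness is needed in Theorem B

This section is not used above, and it has its own notation. We construct an lc place $v$ of rational rank two for which $\operatorname{gr}_vR$ is not finitely generated. Nevertheless $X_0$ is irreducible, and $v$ is monomial at an snc point of a projective model whose only exceptional divisors are $E_1,E_2$.

On $\mathbb A^7$ with coordinates $(p,q,s,u,y,z,g)$, put
$$f=spq+y(p^3+q^3),\qquad X=\{u(u+f)=zy(y+g)\},\qquad D=\operatorname{div}(fg)+\tfrac12\operatorname{div}z.$$
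Grade $R=\mathcal O(X)$ by the weights $(1,1,2,4,1,6,1)$. Let $x$ be the origin and $\Delta=0$.

**The pair.** The singular locus of $X$ lies in $\{u=f=zy=0\}$, so $X$ is normal. The weights $(1,1,2,3,2,2,3)$ degenerate the divisor $X+D$ on $\mathbb A^7$ to
$$\operatorname{div}(u^2-zy^2)+\tfrac12\operatorname{div}z+\operatorname{div}(spqg).$$
This is lc. Indeed, on the cover $z=\lambda^2$ the first two terms pull back crepantly to the smooth divisors $u=\pm\lambda y$, each of which cuts an snc divisor on the other. By semicontinuity, homogeneity and adjunction, $(X,D)$ is lc. Since $X$ is smooth outside $D$, it is klt.

**The valuations.** Put $\lambda=u/y$ and $P=k[p,q,s,y]$. Then
$$g=\big((\lambda^2-z)y+\lambda f\big)/z,\qquad R\subset P[z^{\pm1},\lambda].$$
At the prime $(p,y)$ of the latter ring, both $(f,g)$ and $(f,y)$ are regular systems of parameters. Let $\nu_\gamma$ be monomial with weights $\gamma=(\gamma_1,\gamma_2)$ in $(f,g)$. For $e>0$ and homogeneous $h_d$ of degree $d$, put
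$$\nu_{\gamma,e}\Big(\sum h_d\Big)=\min_d\big(\nu_\gamma(h_d)+ed\big).$$
This valuation is monomial with weights $(\gamma_1,\gamma_2,e)$ in $(f/q^4,g/q,q)$.

The form $dp\,dq\,ds\,d\lambda\,dy\,dz/z$ generates $\omega_X$ and has degree $8$. Hence
$$A_X(\nu_{\gamma,e})=\gamma_1+\gamma_2+8e=\nu_{\gamma,e}(D).$$
Fix an irrational $\alpha>6$. Let $v_1,v_2,v$ have weights $(1,0,1)$, $(0,1,1)$ and $(\alpha,1,\alpha+1)$. For $N\gg0$ they are lc places of $\mathfrak a=(f^2g^2z)+\mathfrak m^N$, with $c=\frac12$.

The first two weight vectors extend to a lattice basis. So on a suitable log resolution, $v$ is monomial at a generic point $\eta$ of $E_1\cap E_2$. The usual MMP for extracting divisors [BCHM, Corollary 1.4.3] contracts all other exceptional divisors. It is an isomorphism away from them, and hence at $\eta$.

**The central fiber.** The ideals $(f)$, $(g)$ and $(f,g)$ of $R$ are prime. For $(g)$, the equation is linear in $z$ with coprime coefficients. For the other two, $P/(f)$ is a domain, and $zy(y+g)$ and $zy^2$ are nonsquares, being of odd degree in $z$.

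On elements of degree $d$ we have $v_1=d+\operatorname{ord}_f$ and $v_2=d+\operatorname{ord}_g$. So $G$ is a polynomial ring in two variables over $R/(f,g)$, and $X_0$ is irreducible.

**Failure of finite generation.** Put $\nu=\nu_{(\alpha,1)}$. Then $\operatorname{gr}_vR\cong\operatorname{gr}_\nu R$, up to regrading. Since $\alpha>1$, the valuation $\nu$ is also monomial with weights $(\alpha,1)$ in $(f,y)$. Therefore
$$\operatorname{gr}_\nu P\subset\operatorname{gr}_\nu R\subset(\operatorname{gr}_\nu P)[z^{\pm1},\lambda].$$
Setting $z=1$ and $\lambda=0$ exhibits $\operatorname{gr}_\nu P$ as a quotient of $\operatorname{gr}_\nu R$. For the weights $(1,1,0,-1)$ on $(p,q,s,y)$, its degree zero part is $\operatorname{gr}_\nu k[yp,yq,s]$. If $\operatorname{gr}_vR$ were finitely generated, this ring would be too.

But $k[yp,yq,s]$ is the homogeneous coordinate ring of $\mathbb P^2$, and
$$y^2f=s(yp)(yq)+(yp)^3+(yq)^3$$
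is a nodal cubic. The valuation $\nu$ is monomial with weights $(1,1+\alpha)$ on its two branches at the node. By [LXZ, Theorem 6.1], the graded ring for weights $(1,t)$ is not finitely generated when $t>(7+3\sqrt5)/2$ is irrational. Since $1+\alpha>7$, the ring $\operatorname{gr}_vR$ is not finitely generated.
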